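\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Boundary values of trace class Herglotz functions]
{The optimal decay of boundary values of trace class Herglotz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
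We prove that almost every boundary value of a trace class valued Herglotz
function has singular values $o(n^{-1}\log\log n)$, with partial sums
$o(\log n\,\log\log\log n)$. Both rates are optimal. In particular, the boundary
values may lie outside the dual Macaev ideal almost everywhere. We determine
exactly which Hilbert--Schmidt weights give an abstract limiting absorption
principle in that ideal, in the weak trace class, and in their weighted
enlargements. We also show that there is no least ideal for this principle.
\end{abstract}

\maketitle

\section{Introduction}

The sandwiched resolvent of a self-adjoint operator $H$ with a Hilbert--Schmidt
weight $G$ is the function
\begin{equation}\label{resolvent}
R(w)=G(H-w)^{-1}G^*,\qquad \Im w>0.
\end{equation}
It is a trace class valued Herglotz function: it is analytic with values in the
trace class $\cL_1$, and its imaginary part is nonnegative. By the work of de
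Branges \cite{dB}, Birman and Entina \cite{BE} and Asano \cite{As}, such functions
have boundary values in the Hilbert--Schmidt norm at almost every point of the
real line. This abstract limiting absorption principle is the basis of the
stationary approach to trace class scattering theory (see \cite[Chapter 6]{Ya}).

The Hilbert--Schmidt class is not the best possible. Naboko \cite{Na1} (see also
\cite{Na2,Na3}) proved that the limits exist in the Schatten class $\cL_p$ for
every $p>1$, although they need not belong to $\cL_1$. He also showed that
$\cL_p$-valued Herglotz functions have limits in $\cL_p$ when $p<1$, and may have
unbounded boundary values when $p>1$. Thus $\cL_1$ is the critical case. The
singular values $\mu(n,\cdot)$ of the boundary values decay almost as fast as
$1/n$, and the Schatten scale is too coarse to show the exact rate.

\begin{problem}\label{range problem}
Find the optimal almost everywhere rate of decay of the singular values for the
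boundary values of trace class valued Herglotz functions. Is there a least ideal
which contains these boundary values?
\end{problem}

Two ideals suggest themselves. One is the weak trace class $\cL_{1,\infty}$,
defined by $\mu(n,A)=O(1/n)$. The other is the larger dual Macaev ideal
$\cM_{1,\infty}$, also denoted by $\mathfrak S_\Omega$ and defined by
$\sum_{k\le n}\mu(k,A)=O(\log n)$. The abstract of \cite{Na1} names the latter as
the ideal to which the boundary values belong in general. We show that neither is
large enough (see Remark \ref{Naboko remark}). According to Corollary \ref{rates},
for almost every $x$,
\begin{gather*}
\mu(n,R(x+i0))=o\Big(\frac{\log\log n}{n}\Big),\\
\sum_{k\le n}\mu(k,R(x+i0))=o(\log n\,\log\log\log n),
\end{gather*}
and neither estimate can be improved. Theorem \ref{no range} answers the second
question in Problem \ref{range problem} in the negative. This leads to the
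converse question.

\begin{problem}\label{domain problem}
For which weights $G$ does the limiting absorption principle always hold in
$\cL_{1,\infty}$? For which does it always hold in $\cM_{1,\infty}$?
\end{problem}

The respective necessary and sufficient conditions turn out to be
$$\sum_{k\ge16}\mu(k,G)^2\log\log k<\infty,\qquad
\sum_{k\ge16}\mu(k,G)^2\log\log\log k<\infty.$$
They are special cases of our main result, Theorem \ref{main theorem}, which
treats the analogues of these two ideals with an arbitrary nondecreasing weight.

The results are stated in Section \ref{statement}. In Section \ref{upper} we show
that $n\mu(n,\cdot)$ has an exponential tail, uniformly in $n$, as long as the
trace of the imaginary part stays bounded. The use of determinants in this subject
is classical \cite{dB,BE,Ya}, as are Brownian maximal functions \cite{BGS} and the
iteration of John and Nirenberg \cite{JN}. What allows us to combine them is a
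local majorant for the determinant, Lemma \ref{majorant}. In Section \ref{lower}
we construct diagonal functions for which the exponential tail is attained
independently on many ranges of $n$. They are built on a multidimensional torus
and moved to the circle by the lacunary substitution used by Bourgain \cite{Bo}.
Section \ref{proofs} completes the proofs. Section \ref{applications} treats
resolvents and the conjugate function on $L_1(\T;\cL_1)$.

Finally, we mention a related commutative phenomenon. For a measure preserving
transformation $S$ and an integrable function $f$, the sequence $(f(S^kx)/k)_k$
may fail to be in weak $\ell_1$ \cite{ABM}, and Demeter and Quas \cite{DQ} gave a
sufficient condition involving an iterated logarithm. We do not use these results.

\section{Preliminaries}

We write $a\lesssim b$ if $a\le cb$, where $c$ is an absolute constant or depends
only on the aperture fixed in Subsection \ref{Herglotz}.

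\subsection{Singular values}

Operators act on a separable Hilbert space. For a compact operator $A$, let
$\|A\|=\mu(1,A)\ge\mu(2,A)\ge\dots$ be its singular values. We refer to
\cite{GK,Si} for their properties and for determinants. Put $h_n=\sum_{k\le n}1/k$
and
\begin{equation}\label{sigma}
\sigma_1(n,A)=n\mu(n,A),\qquad
\sigma_2(n,A)=\frac1{h_n}\sum_{k\le n}\mu(k,A)
=\sum_{k\le n}\frac{\sigma_1(k,A)}{kh_n}.
\end{equation}
The last sum is a convex combination. The functional $\sigma_2(n,\cdot)$ is a
norm, and
\begin{equation}\label{quasi}
\sigma_1(n,A+B)\le2\sigma_1(\lceil n/2\rceil,A)+2\sigma_1(\lceil n/2\rceil,B).
\end{equation}
If $A\in\cL_1$, then $\sigma_j(n,A)\le\|A\|_1$ and $\sigma_j(n,A)\to0$ for
$j=1,2$. If $Q$ is an orthogonal projection of corank $k$, then $A-QAQ$ has rank
at most $2k$. Hence
\begin{equation}\label{compression}
\mu(n+2k,A)\le\mu(n,QAQ)\le\mu(n,A).
\end{equation}

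\subsection{Weak and Marcinkiewicz ideals}

Let $\psi:\mathbb N\to(0,\infty)$ be nondecreasing and let $j\in\{1,2\}$. We
denote by $\cE_j(\psi)$ the set of compact operators $A$ with
$$\|A\|_{j,\psi}=\sup_{n\ge1}\frac{\sigma_j(n,A)}{\psi(n)}<\infty.$$
This is a symmetric quasi-Banach ideal for $j=1$ and a symmetric Banach ideal for
$j=2$. In particular, $\cE_1(1)=\cL_{1,\infty}$ and $\cE_2(1)=\cM_{1,\infty}$. The
critical weights will be
$$\ell_1(n)=\log(e+\log n),\qquad \ell_2(n)=\log(e+\ell_1(n)).$$
They are increasing, and $\ell_j(n^2)\lesssim\ell_j(n)$.

\subsection{Herglotz functions}\label{Herglotz}

It is convenient to work in the unit disc $\D$. Let $m$ be the normalised Lebesgue
measure on the circle $\T$. For $0\le V\in\cL_1$, let $\cP(V)$ be the set of
analytic functions $F:\D\to\cL_1$ such that
$$\Re F(z)\ge0\quad(z\in\D),\qquad F(0)=V.$$
Every trace class valued Herglotz function $\Phi$ in the upper half-plane has the
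form
\begin{equation}\label{Cayley}
\Phi(w)=\Re\Phi(i)+iF(z),\qquad w=i\frac{1+z}{1-z},\qquad F\in\cP(\Im\Phi(i)).
\end{equation}
The change of variable preserves null sets and nontangential approach, and
$\Re\Phi(i)\in\cL_1$. Our almost everywhere statements about $F$ are therefore
equivalent to the same statements about $\Phi$.

We fix an arbitrary aperture and let $\Gamma(\zeta)$ be the Stolz region with
vertex $\zeta\in\T$. The nontangential limit of $F$ in the operator norm is
denoted by $F(\zeta)$. It exists almost everywhere, and we recall a proof in Lemma
\ref{existence}.

\subsection{Brownian motion}

Under $\PP_a$, let $(B_t)$ be planar Brownian motion started at $a\in\D$, and let
$\tau$ be its exit time from $\D$. We write $\PP=\PP_0$. If $h$ is a nonnegative
harmonic function in $\D$, then the maximal inequality for nonnegative
supermartingales gives
\begin{equation}\label{Doob}
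\PP_a\Big(\sup_{t<\tau}h(B_t)\ge b\Big)\le\frac{h(a)}b,\qquad b>0.
\end{equation}

\subsection{Conjugate functions on a torus}

For $f\in L_2(\T^{d+1})$, define $\widetilde f$ by multiplying the Fourier
coefficient at $(\nu_0,\dots,\nu_d)\ne0$ by $-i\sgn\nu_t$, where $\nu_t$ is the
last nonzero coordinate, and by deleting the constant term. For $d=0$ this is the
usual conjugate function. If $g\in L_2(\T)$ has mean zero, then the conjugate of
$b(\zeta_0,\dots,\zeta_{t-1})g(\zeta_t)$ is
$b(\zeta_0,\dots,\zeta_{t-1})\widetilde g(\zeta_t)$.

We shall use the pair
\begin{equation}\label{square wave}
r(e^{i\theta})=\sgn\cos\theta,\qquad
\widetilde r(e^{i\theta})=\frac1\pi\log\frac{1+\sin\theta}{1-\sin\theta}.
\end{equation}
The symmetries $\theta\mapsto\pi-\theta$ and $\theta\mapsto-\theta$ show that $r$
and $\widetilde r$ are independent symmetric random variables on $(\T,m)$.
Moreover, $m\{|\widetilde r|\ge1/2\}\ge1/2$.

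\section{Statement of the main results}\label{statement}

Throughout, $j\in\{1,2\}$. The upper estimate is a maximal inequality of weak
type.

\begin{thm}\label{maximal theorem}
For every $F\in\cP(V)$ and $\lambda>0$,
$$m\Big\{\zeta\in\T:\ \sup_{z\in\Gamma(\zeta)}\|F(z)\|_{j,\ell_j}>\lambda\Big\}
\lesssim\frac{\Tr V}{\lambda}.$$
\end{thm}

Our main result is a criterion for each individual operator $V$.

\begin{thm}\label{main theorem}
Let $0\le V\in\cL_1$, let $\psi:\mathbb N\to(0,\infty)$ be nondecreasing, and put
$$\phi(k)=\max_{n\le k}\frac{\ell_j(n)}{\psi(n)}.$$
The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\sum_{k\ge1}\mu(k,V)\phi(k)<\infty$.
\item For every $F\in\cP(V)$ and almost every $\zeta\in\T$, we have
$\sigma_j(n,F(\zeta))=o(\psi(n))$, and $\|F(z)-F(\zeta)\|_{j,\psi}\to0$ as
$z\to\zeta$ nontangentially.
\item For every $F\in\cP(V)$, we have $F(\zeta)\in\cE_j(\psi)$ on a set of
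positive measure.
\end{enumerate}
If {\rm (i)} fails, then {\rm (iii)} fails for a function $F$ which is diagonal in
an eigenbasis of $V$ and whose diagonal entries are polynomials.
\end{thm}

\begin{cor}\label{rates}
\begin{enumerate}[{\rm (i)}]
\item For all $V$ and all $F\in\cP(V)$, we have
$\sigma_j(n,F(\zeta))=o(\ell_j(n))$ almost everywhere.
\item If $\psi$ is nondecreasing and $\liminf_n\psi(n)/\ell_j(n)=0$, then there
are $V$ and $F\in\cP(V)$ with
$\limsup_n\sigma_j(n,F(\zeta))/\psi(n)=\infty$ almost everywhere.
\item All functions in $\cP(V)$ have boundary values in $\cL_{1,\infty}$ almost
everywhere if and only if $\sum_k\mu(k,V)\ell_1(k)<\infty$. The same holds for
$\cM_{1,\infty}$, with $\ell_2$ in place of $\ell_1$.
\end{enumerate}
\end{cor}

Call an ideal \emph{admissible} if, for every $V$ and every $F\in\cP(V)$, it
contains $F(\zeta)$ for almost every $\zeta$. By Corollary \ref{rates},
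$\cE_j(\ell_j)$ is the least admissible ideal of the form $\cE_j(\psi)$. Among all
ideals the situation is different.

\begin{thm}\label{no range}
For every admissible ideal $\cE$ there is an admissible symmetric Banach ideal
which does not contain $\cE$. In particular, there is no least admissible
symmetric Banach ideal and no least admissible symmetric quasi-Banach ideal.
\end{thm}

\section{Determinants and the upper estimate}\label{upper}

This section contains the proof of Theorem \ref{maximal theorem}. For $A\in\cL_1$
with $\Re A\ge0$ and for $s>0$, set
$$y_s(A)=s\log|\det(1+A/s)|.$$

\begin{lem}\label{elementary}
Let $A\in\cL_1$, $\Re A\ge0$, and $W=A(1+A)^{-1}$.
\begin{enumerate}[{\rm (i)}]
\item We have $y_s(A)\ge0$. If $\sigma_1(n,A)\ge b>0$, then $y_{b/n}(A)\ge b/3$.
\item We have $W^*W\le\Re W$.
\item If $A\ge0$, then $y_s(A)\le\Tr A$ and $0\le W\le A$.
\end{enumerate}
\end{lem}

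\begin{proof}
Since $|1+A/s|^2\ge1+A^*A/s^2$, we have
$$y_s(A)\ge\frac s2\sum_{k\ge1}\log\Big(1+\frac{\mu(k,A)^2}{s^2}\Big)\ge0.$$
If $\mu(n,A)\ge s=b/n$, the first $n$ terms contribute at least
$\frac12b\log2\ge b/3$. For (ii), put $S=(1+A)^{-1}=1-W$. Then
$$\Re W-W^*W=\Re(W^*S)=S^*(\Re A)S\ge0.$$
Part (iii) follows from the spectral theorem.
\end{proof}

For the rest of the section we fix $F\in\cP(V)$ and write
$$u(z)=\Tr\Re F(z),\qquad Y_s(z)=y_s(F(z)).$$
The function $\det(1+F/s)$ is analytic and has no zeros. Thus $u$ and $Y_s$ are
nonnegative harmonic functions, and $Y_s(0)\le u(0)=\Tr V$. The bounds in the next
lemma depend neither on $s$ nor on $\Im F(a)$.

\begin{lem}\label{majorant}
Let $a\in\D$ and $s>0$. There are a nonnegative harmonic function $g_0$ and
analytic functions $g_+,g_-$ with nonnegative real parts such that
$$Y_s(z)\le Y_s(a)+g_0(z)+|g_+(z)|+|g_-(z)|,\qquad z\in\D,$$
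and such that $g_0(a)\le\frac32u(a)$ and $0\le g_\pm(a)\le\frac12u(a)$.
\end{lem}

\begin{proof}
Replacing $F$ by $F/s$, we may assume that $s=1$. Put
$$J=\Im F(a),\quad D=1+iJ,\quad C(z)=F(z)-iJ,\quad W(z)=C(z)(1+C(z))^{-1}.$$
Then $1+F=D+C$, $\Re C\ge0$, $C(a)\ge0$ and $\Tr C(a)=u(a)$.

{\bf Step 1.} For $t\ge0$ we have $\Re(D+tC(a))\ge1$, so the inverse of this
operator has nonnegative real part. Therefore
$$\frac d{dt}\log|\det(D+tC(a))|=\Re\Tr\big((D+tC(a))^{-1}C(a)\big)\ge0.$$
It follows that $Y_1(a)\ge\log|\det D|$. With $K=D^{-1}-1$, we have the
factorisation $1+D^{-1}C=(1+KW)(1+C)$. Hence
\begin{equation}\label{factorisation}
Y_1(z)-Y_1(a)\le\log|\det(1+C(z))|+\log|\det(1+KW(z))|.
\end{equation}

{\bf Step 2.} For $X\in\cL_1$, the inequality $\log x\le x-1$, applied to the
eigenvalues of $|1+X|^2$, gives
$$\log|\det(1+X)|\le\Re\Tr X+\tfrac12\Tr X^*X.$$
We have $\|K\|\le1$ and
$$K=-\frac{J^2}{1+J^2}-i\frac J{1+J^2}=-K_0-i(K_+-K_-),$$
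where $K_0\ge0$ and $0\le K_\pm\le\frac12$. Set $g_\pm=\Tr(K_\pm W)$. By Lemma
\ref{elementary} (ii), the functions $g_\pm$ and $\Tr(K_0W)$ have nonnegative real
parts, and
$$\log|\det(1+KW)|\le|g_+|+|g_-|+\tfrac12\Re\Tr W.$$
In view of \eqref{factorisation}, the required inequality holds with
$$g_0=\log|\det(1+C)|+\tfrac12\Re\Tr W.$$
This function is harmonic and nonnegative. The bounds at $a$ follow from Lemma
\ref{elementary} (iii), applied to $C(a)$.
\end{proof}

\begin{lem}\label{one step}
Let $\lambda>0$ and $u(a)\le\lambda$. Then
$$\PP_a\big(Y_s(B_t)\ge Y_s(a)+100\lambda\ \text{ for some }t<\tau\big)\le\tfrac12.$$
\end{lem}

\begin{proof}
On this event, either $g_0(B_t)$ reaches $50\lambda$ or one of $|g_\pm(B_t)|$
reaches $25\lambda$. By \eqref{Doob}, the first possibility has probability at
most $3/100$. Each of $g_\pm$ is either zero-free or identically zero. Thus
$\Re\sqrt{g_\pm}$ is harmonic. It is at least $\sqrt{|g_\pm|/2}$, and its value at
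$a$ is at most $\sqrt{\lambda/2}$. By \eqref{Doob}, each of the other two
possibilities has probability at most $1/5$.
\end{proof}

We now iterate. Introduce the random variables and events
$$X_{j,n}=\sup_{t<\tau}\sigma_j(n,F(B_t)),\qquad
\Omega_\lambda=\Big\{\sup_{t<\tau}u(B_t)\le\lambda\Big\},$$
and the nondecreasing convex function $\Theta(x)=2^{(x-3)_+/600}-1$. By
\eqref{Doob},
\begin{equation}\label{exceptional}
\PP(\Omega_\lambda^c)\le\lambda^{-1}\Tr V.
\end{equation}

\begin{proposition}\label{exponential}
For every $n\ge1$ and $\lambda>\Tr V$,
$$\mathbb E\big[\chi_{\Omega_\lambda}\Theta(X_{j,n}/\lambda)\big]\le5\lambda^{-1}\Tr V.$$
\end{proposition}

\begin{proof}
Fix $s>0$ and recall that $Y_s(0)<\lambda$. For $k\ge0$, let $\tau_k$ be the first
time at which $Y_s(B_t)=(1+100k)\lambda$, and let
$$E_k=\{\tau_k<\tau\ \text{ and }\ u(B_t)\le\lambda\ \text{ for }t\le\tau_k\}.$$
By \eqref{Doob}, $\PP(E_0)\le\lambda^{-1}\Tr V$. The strong Markov property at
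$\tau_k$ and Lemma \ref{one step} give $\PP(E_{k+1})\le\frac12\PP(E_k)$.

Given $k$ and $n$, take $s=(3+300k)\lambda/n$. By Lemma \ref{elementary} (i),
$$\PP\big(\Omega_\lambda\cap\{X_{1,n}>(3+300k)\lambda\}\big)\le\PP(E_k)
\le2^{-k}\lambda^{-1}\Tr V.$$
Since $\sum_{k\ge0}2^{(k+1)/2}2^{-k}<5$, the assertion follows for $j=1$. By
\eqref{sigma}, $X_{2,n}$ is bounded by a fixed convex combination of
$X_{1,1},\dots,X_{1,n}$. The case $j=2$ now follows from the convexity of
$\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal theorem}]
{\bf Step 1.} For $k\ge0$, let $n_k=2^k$ if $j=1$ and $n_k=2^{2^k}$ if $j=2$. Put
$x_k=3+1200\log_2(k+2)$. We claim that
\begin{equation}\label{discrete norm}
\|A\|_{j,\ell_j}\lesssim\sup_{k\ge0}\frac{\sigma_j(n_k,A)}{x_k}.
\end{equation}
Given $n$, choose the largest $k$ with $n_k\le n$ if $j=1$, and the smallest $k$
with $n_k\ge n$ if $j=2$. In both cases
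$\sigma_j(n,A)\lesssim\sigma_j(n_k,A)$ and $x_k\lesssim\ell_j(n)$, which proves
the claim.

We have $\Theta(x_k)=(k+2)^2-1$, so $\sum_k1/\Theta(x_k)=3/4$. Proposition
\ref{exponential} and \eqref{exceptional} yield
$$\PP\big(X_{j,n_k}>x_k\lambda\ \text{ for some }k\big)\le5\lambda^{-1}\Tr V.$$
This is trivially true for $\lambda\le\Tr V$ as well. For $0<\rho<1$, the first
point at which $B$ hits the circle of radius $\rho$ is uniformly distributed.
Hence \eqref{discrete norm} implies
\begin{equation}\label{circles}
m\{\zeta:\ \|F(\rho\zeta)\|_{j,\ell_j}>\lambda\}\lesssim\lambda^{-1}\Tr V,
\qquad\lambda>0.
\end{equation}

{\bf Step 2.} If $j=2$, put $\omega_n(A)=\sigma_2(n,A)/\ell_2(n)$. If $j=1$, put
$$\omega_n(A)=\frac n{\ell_1(n)}\|{\textstyle\bigwedge^n}A\|^{1/n}
=\frac n{\ell_1(n)}\Big(\prod_{k\le n}\mu(k,A)\Big)^{1/n}.$$
Since $\ell_1$ increases and $(n!)^{1/n}\ge n/e$, in both cases
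$$\|A\|_{j,\ell_j}\le\sup_n\omega_n(A)\le e\|A\|_{j,\ell_j}.$$
Every positive power of the norm of a Banach space valued analytic function is
subharmonic. Thus each function $z\mapsto\omega_n(F(\rho z))^{1/2}$ is subharmonic
and continuous on the closed disc. Consequently,
$\|F(\rho z)\|_{j,\ell_j}^{1/2}$ is at most $\sqrt e$ times the Poisson integral
of the function $\zeta\mapsto\|F(\rho\zeta)\|_{j,\ell_j}^{1/2}$.

By \eqref{circles}, the latter function has $L_{2,\infty}(\T)$-norm
$\lesssim(\Tr V)^{1/2}$. The nontangential maximal operator of the Poisson integral
is bounded on $L_p(\T)$ for $p>1$ (see \cite[Chapter I]{Ga}), and hence on
$L_{2,\infty}(\T)$ by interpolation. This proves the theorem for $F(\rho\,\cdot)$,
uniformly in $\rho$. It remains to let $\rho\to1$ and apply Fatou's lemma.
\end{proof}

The first assertion of the next lemma is the classical result quoted in the
Introduction.

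\begin{lem}\label{existence}
The function $F$ has nontangential limits in $\cL_2$ almost everywhere. For all
$n\ge1$ and $\lambda>0$,
\begin{equation}\label{single n}
m\{\zeta:\ \sigma_j(n,F(\zeta))>\lambda\}\lesssim\lambda^{-1}\Tr V.
\end{equation}
\end{lem}

\begin{proof}
Let $W=F(1+F)^{-1}$. By Lemma \ref{elementary} (ii), $\|W\|_2^2$ has a harmonic
majorant. So $W$ belongs to the Hardy space $H^2$ with values in the Hilbert space
$\cL_2$, and has nontangential limits almost everywhere. By Theorem
\ref{maximal theorem}, $\|F\|$ is bounded on almost every $\Gamma(\zeta)$. The
first assertion follows from the identity
$$F(z)-F(z')=(1+F(z))(W(z)-W(z'))(1+F(z')).$$
Since $\Theta(603)=1$, Proposition \ref{exponential} and \eqref{exceptional} give
$\PP(X_{j,n}>603\lambda)\le6\lambda^{-1}\Tr V$. As in \eqref{circles}, this proves
\eqref{single n} on every circle of radius $\rho<1$. Now let $\rho\to1$.
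\end{proof}

\section{Lower estimate for diagonal functions}\label{lower}

We prove that Theorem \ref{maximal theorem} is sharp in the following strong form.
The eigenvalues of $V$ are prescribed, and so is the order of the measure of the
set on which $F$ is large.

\begin{thm}\label{lower theorem}
There is an absolute constant $c_0>0$ with the following property. Let $L\ge512$
be an integer and let $0<\beta\le1$. Let $(v_k)_{k\in I}$ be a finite family of
positive numbers with sum $v$, such that $v_k\le v/L$ for all $k$. Then there is a
diagonal matrix polynomial $F\in\cP(\diag(v_k))$ with
$$m\Big\{\zeta:\ \max_{n\le L}\sigma_j(n,F(\zeta))>c_0\frac v\beta\,\ell_j(L)\Big\}
\ge\frac\beta{20}.$$
\end{thm}

We need two lemmas. The first is a standard transference argument (compare
\cite{Bo}).

\begin{lem}\label{transference}
Let $(g_k)_{k\in I}$ be a finite family of nonnegative functions in
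$L_2(\T^{d+1})$, and let $U\subset\mathbb C^I$ be open. Suppose that
$(g_k+i\widetilde g_k)_k\in U$ on a set of Haar measure greater than $\delta$.
Then there are polynomials $P_k$ with $\Re P_k\ge0$ in $\D$ and $P_k(0)=\int g_k$,
such that $m\{\zeta:(P_k(\zeta))_k\in U\}>\delta$.
\end{lem}

\begin{proof}
Fej\'er means preserve positivity and integrals, commute with conjugation, and
converge in $L_2$. As $U$ is open, we may assume that the $g_k$ are trigonometric
polynomials. For $q\in\mathbb N$, let
$$\iota_q(\zeta)=(\zeta,\zeta^q,\dots,\zeta^{q^d}).$$
If $\nu\in\mathbb Z^{d+1}\setminus\{0\}$ is fixed and $q$ is large, then
$\sum_t\nu_tq^t$ is nonzero and has the sign of the last nonzero coordinate of
$\nu$. Hence, for large $q$, the function $P_k=(g_k+i\widetilde g_k)\circ\iota_q$
is an analytic polynomial with constant term $\int g_k$ and with nonnegative real
part. The same observation shows that the image of $m$ under $\iota_q$ converges
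weakly to Haar measure. Since $U$ is open, every sufficiently large $q$ works.
\end{proof}

\begin{lem}\label{martingales}
Let $T\in\mathbb N$. Let $p_0>p_1>\dots>p_{2^T}\ge0$ be integers with
$p_{\kappa-1}-p_\kappa>T$ for all $\kappa$, and put $N=2^{p_0}$. There are
$d\in\mathbb N$ and nonnegative functions
$$f_\alpha=\frac1N+\sum_{t=1}^db_{\alpha,t}(r_1,\dots,r_{t-1})\,r_t,
\qquad1\le\alpha\le N,$$
of independent symmetric signs $r_1,\dots,r_d$, such that the following holds with
probability at least $1/2$. For some $\kappa\in\{1,\dots,2^T\}$ there are disjoint
sets $D_q\subset\{1,\dots,N\}$, $p_\kappa\le q<p_{\kappa-1}-T$, with at most
$2^{p_{\kappa-1}}$ elements in total, such that
$$|D_q|=T2^q,\qquad\max_t|b_{\alpha,t}|\ge2^{-q-2}\quad(\alpha\in D_q).$$
\end{lem}

\begin{proof}
Each index $\alpha$ carries a value, initially $1/N$. To \emph{play} two disjoint
sets of indices against each other means to take the next unused sign $r_t$, and
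to multiply the values in the first set by $1+r_t$ and those in the second by
$1-r_t$. The values in the winning set are doubled, those in the losing set become
zero, and the others do not change. Whenever we halve a set, we do so by a fixed
deterministic rule.

The construction has stages $\kappa=1,\dots,2^T$, and each stage consists of at
most $T$ rounds. At the beginning of each round there is a set $S$ on which all
values equal $1/|S|$, and the other values are zero. At the beginning of stage
$\kappa$ we have $|S|=2^{p_{\kappa-1}}$. A round of stage $\kappa$ runs as follows.
\begin{enumerate}[{\rm (a)}]
\item Split $S$ into halves $S'$ and $S''$.
\item As long as $|S'|>2^{p_\kappa}$, play the two halves of $S'$ against each
other and replace $S'$ by the winner. The sum of the values on $S'$ remains $1/2$.
\item Play $S'$ against $S''$ and replace $S$ by the winner.
\end{enumerate}
After (c), the values on $S$ are again $1/|S|$. If $S'$ wins in (c), then
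$|S|=2^{p_\kappa}$, and we pass to the next stage, or stop if $\kappa=2^T$. If
$S''$ wins, we begin another round of the same stage, unless this was its $T$-th
round. In that case we stop and call the stage \emph{successful}.

The number of signs used is bounded by some $d$. Let $f_\alpha$ be the final value
of $\alpha$. It is nonnegative and has the required form. Given that a stage is
reached, it is successful with probability $2^{-T}$. So some stage is successful
with probability
$$1-(1-2^{-T})^{2^T}\ge\tfrac12.$$

Let $\kappa$ be the successful stage. In each of its $T$ rounds, $S'$ starts with
at least $2^{p_{\kappa-1}-T}$ elements. Hence, for
$p_\kappa\le q<p_{\kappa-1}-T$, each round contains a play in which $|S'|$ falls
from $2^{q+1}$ to $2^q$. The $2^q$ losers of this play drop from the value
$2^{-q-2}$ to zero. Let $D_q$ consist of these losers from all $T$ rounds. An index
loses at most once, and all these indices belonged to $S$ at the beginning of the
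stage. Thus the sets $D_q$ have the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower theorem}]
{\bf Step 1.} We apply Lemma \ref{martingales} with
$$p_\kappa=(2^T-\kappa)(T+1)\quad\text{if }j=1,\qquad
p_\kappa=2^{2^T-\kappa+1}\,T\quad\text{if }j=2.$$
Here $T$ is the largest integer for which $N=2^{p_0}\le L/2$. Since $L\ge512$, we
have $T\ge1$. By maximality, $\ell_j(L)\lesssim T$.

Every $v_k$ is at most $v/(2N)$. We can therefore choose, one after another,
disjoint sets $I_1,\dots,I_N\subset I$ such that
$$\frac v{2N}\le w_\alpha:=\sum_{k\in I_\alpha}v_k\le\frac vN.$$
Fix an arc $E\subset\T$ with $m(E)=\beta$. For each $\alpha$, partition $E$ into
arcs $E_k$, $k\in I_\alpha$, with $m(E_k)=\beta v_k/w_\alpha$.

On $\T^{d+1}$ we realise the signs as $r_t=r(\zeta_t)$, $1\le t\le d$, with $r$ as
in \eqref{square wave}. Define
$$g_k=\frac{Nw_\alpha}\beta\,\chi_{E_k}(\zeta_0)f_\alpha,\qquad k\in I_\alpha,$$
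and put $g_k=v_k$ for the remaining $k\in I$. Then $g_k\ge0$ and $\int g_k=v_k$.
If $k\in I_\alpha$ and $\zeta_0\in E_k$, then
\begin{equation}\label{conjugate}
\widetilde g_k=\frac{w_\alpha}\beta\,\widetilde{\chi_{E_k}}(\zeta_0)
+\frac{Nw_\alpha}\beta\sum_{t=1}^db_{\alpha,t}\,\widetilde r(\zeta_t).
\end{equation}

{\bf Step 2.} With probability at least $\beta/2$, we have $\zeta_0\in E$ and the
event of Lemma \ref{martingales} occurs. Condition on such values of
$\zeta_0,r_1,\dots,r_d$. This fixes $\kappa$, the sets $D_q$ and all coefficients
$b_{\alpha,t}$. For each $\alpha$ it also fixes the unique $k(\alpha)\in I_\alpha$
with $\zeta_0\in E_{k(\alpha)}$. The variables $\widetilde r(\zeta_t)$ remain
independent and keep their distribution.

Call $\alpha\in D_q$ \emph{good} if
$$|\widetilde g_{k(\alpha)}|\ge\frac v{16\beta}\,2^{-q}.$$
Choose $t$ with $|b_{\alpha,t}|\ge2^{-q-2}$. If $|\widetilde r(\zeta_t)|\ge1/2$,
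then by \eqref{conjugate} the index $\alpha$ is good for at least one of the two
possible signs of $\widetilde r(\zeta_t)$, whatever the other terms are. Thus
$\alpha$ is good with conditional probability at least $1/4$.

A random variable with values in $[0,1]$ and mean at least $1/4$ is at least $1/8$
with probability at least $1/7$. Hence, for any nonnegative weights on
$\bigcup_qD_q$, the good indices carry at least $1/8$ of the total weight with
conditional probability at least $1/7$.

{\bf Step 3.} Let $A=\diag(g_k+i\widetilde g_k)$. If $j=1$, take equal weights on
$D_q$ for the single value $q=p_\kappa$. On the event found in Step 2, the number
$n$ of good indices in $D_q$ satisfies $T2^q/8\le n\le L$. Therefore
$$\sigma_1(n,A)\ge\frac{Tv}{128\beta}.$$

If $j=2$, give weight $2^{-q}$ to the elements of $D_q$, for all $q$. Write
$p=p_{\kappa-1}$, so that $p=2p_\kappa\ge4T$. The total weight is
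$T(p-p_\kappa-T)\ge Tp/4$. There are at most $n=2^p\le L$ good indices, and
$h_n\le2p$. On the event found in Step 2,
$$\sigma_2(n,A)\ge\frac1{2p}\cdot\frac v{16\beta}\cdot\frac{Tp}{32}
=\frac{Tv}{1024\beta}.$$

In both cases, $\max_{n\le L}\sigma_j(n,A)>Tv/(2000\beta)$ with probability at
least $\beta/14$. This is an open condition on the diagonal entries of $A$. Lemma
\ref{transference}, with $\delta=\beta/20$, completes the proof.
\end{proof}

\section{The optimal domain and the absence of an optimal range}\label{proofs}

Write $v_k=\mu(k,V)$, and let $(e_k)$ be a corresponding orthonormal sequence of
eigenvectors of $V$. The implication (ii)$\Rightarrow$(iii) of Theorem
\ref{main theorem} is obvious. We prove the other two.

\begin{proof}[Proof of Theorem \ref{main theorem}, {\rm (i)$\Rightarrow$(ii)}]
{\bf Step 1.} Let $Q_k$ be the projection onto the orthogonal complement of
$e_1,\dots,e_k$, with $Q_0=1$. Put
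$$M_k(\zeta)=\sup_{z\in\Gamma(\zeta)}\|Q_kF(z)Q_k\|_{j,\ell_j}.$$
This sequence is nonincreasing in $k$. Since $Q_kFQ_k\in\cP(Q_kVQ_k)$, Theorem
\ref{maximal theorem} gives
\begin{equation}\label{tails}
m\{M_k>\lambda\}\lesssim\frac1\lambda\sum_{n>k}v_n.
\end{equation}
In particular, $M_0<\infty$ and $M_k\to0$ almost everywhere. We claim that
\begin{equation}\label{claim}
\phi(k)M_k\to0\quad\text{almost everywhere.}
\end{equation}
We may suppose that $\phi$ is unbounded. For $l\ge0$, let $k_l$ be the least $k$
with $\phi(k)\ge2^l$. Then
$$\sum_{l\ge0}2^l\sum_{n>k_l}v_n\le2\sum_{n\ge1}v_n\phi(n)<\infty.$$
By \eqref{tails} and the Borel--Cantelli lemma, $2^lM_{k_l}\to0$ almost
everywhere. For $k_l\le k<k_{l+1}$ we have $\phi(k)M_k\le2^{l+1}M_{k_l}$, and
\eqref{claim} follows.

{\bf Step 2.} Fix a point $\zeta$ at which $F(\zeta)$ exists, $M_0$ is finite and
\eqref{claim} holds. The numbers
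$$a_n=\sup_{z\in\Gamma(\zeta)}\frac{\sigma_j(n,F(z))}{\psi(n)}$$
are finite. We show that $a_n\to0$. Let $k=\lfloor n^{1/4}\rfloor$, with $n$ so
large that $4k\le n$ and $h_{2k}\le h_n/2$. Note that
$$\ell_j(n)\lesssim\ell_j(k)\le\phi(k)\psi(k)\le\phi(k)\psi(n).$$

If $j=1$, then \eqref{compression} gives, for $z\in\Gamma(\zeta)$,
$$\sigma_1(n,F(z))\le2\sigma_1(n-2k,Q_kF(z)Q_k)\le2\ell_1(n)M_k.$$
Thus $a_n\lesssim\phi(k)M_k\to0$.

If $j=2$, then \eqref{compression} gives
\begin{equation}\label{head and tail}
\sigma_2(n,F(z))\le\sigma_2(n,Q_kF(z)Q_k)+\frac{h_{2k}}{h_n}\sigma_2(2k,F(z)).
\end{equation}
Hence $a_n\le c\,\phi(k)M_k+\frac12a_{2k}$, with an absolute constant $c$. By
induction, $(a_n)$ is bounded. Then \eqref{claim} yields
$\limsup a_n\le\frac12\limsup a_n$, so again $a_n\to0$.

{\bf Step 3.} Since $F(z)\to F(\zeta)$ in the operator norm, we have
$\sigma_j(n,F(\zeta))\le a_n\psi(n)=o(\psi(n))$. By \eqref{quasi} for $j=1$, and
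by the triangle inequality for $j=2$,
$$\frac{\sigma_j(n,F(z)-F(\zeta))}{\psi(n)}\le4\max\{a_n,a_{\lceil n/2\rceil}\},
\qquad z\in\Gamma(\zeta).$$
For each fixed $n$, the left hand side tends to zero as $z\to\zeta$ in
$\Gamma(\zeta)$. Therefore so does its supremum over $n$. Applying this to a
sequence of increasing apertures, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}, {\rm (iii)$\Rightarrow$(i)}]
Suppose that $\sum_kv_k\phi(k)=\infty$. Then $\phi$ is unbounded and all $v_k$ are
positive. We may assume that $\Tr V=1$, so that $v_k\le1/k$.

{\bf Step 1.} Consider those $l\ge0$ for which the finite interval
$$\Delta_l=\{k:\ 2^l\le\phi(k)<2^{l+1}\}$$
is nonempty. Put $k_l=\min\Delta_l$ and $\gamma_l=\sum_{k\in\Delta_l}v_k$. Then
$\sum_l2^l\gamma_l=\infty$. The maximum which defines $\phi(k_l)$ is attained at
$k_l$, and so
\begin{equation}\label{record}
2^l\le\frac{\ell_j(k_l)}{\psi(k_l)}\le\frac{\ell_j(k_l)}{\psi(1)}.
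\end{equation}
In particular, $k_l\ge16^l$ for large $l$, and $\sum_l2^lk_l^{-1/2}<\infty$. Thus
the series $\sum2^l\gamma_l$ still diverges when restricted to
$$\Lambda=\{l:\ \gamma_l\ge k_l^{-1/2},\ k_l\ge512^2\}.$$
Choose $\beta_l\in(0,1]$, $l\in\Lambda$, with
$$\sum_{l\in\Lambda}\beta_l=\infty,\qquad\frac{2^l\gamma_l}{\beta_l}\to\infty.$$
For example, if $\delta_l=\min\{1,2^l\gamma_l\}$, one may take
$\beta_l=\delta_l/(1+\sum_{l'\in\Lambda,\,l'\le l}\delta_{l'})$.

{\bf Step 2.} Let $l\in\Lambda$ and $L_l=\lfloor k_l^{1/2}\rfloor$. For
$k\in\Delta_l$ we have $v_k\le1/k_l\le\gamma_l/L_l$. Apply Theorem
\ref{lower theorem} to $(v_k)_{k\in\Delta_l}$, $L_l$ and $\beta_l$. We obtain a
diagonal polynomial $F_l$ and a set $A_l\subset\T$ with $m(A_l)\ge\beta_l/20$. By
\eqref{record},
\begin{equation}\label{large block}
\|F_l(\zeta)\|_{j,\psi}\ge c_0\frac{\gamma_l}{\beta_l}\cdot
\frac{\ell_j(L_l)}{\psi(k_l)}\gtrsim\frac{2^l\gamma_l}{\beta_l},
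\qquad\zeta\in A_l.
\end{equation}

We now use Calder\'on's rotation argument (see \cite[Chapter XIII]{Zy}). Let
$\eta_l$ be independent uniform points of $\T$. For each $\zeta$, the second
Borel--Cantelli lemma shows that, almost surely, $\eta_l\zeta\in A_l$ for
infinitely many $l$. By Fubini's theorem, we can fix the $\eta_l$ so that this
holds for almost every $\zeta$.

Let $F(z)$ act as $F_l(\eta_lz)$ on the span of $(e_k)_{k\in\Delta_l}$, for
$l\in\Lambda$, and as $V$ on the orthogonal complement of these subspaces. Its
$k$-th diagonal entry has nonnegative real part and equals $v_k$ at the origin. So
it is bounded by $v_k(1+|z|)/(1-|z|)$, and $F\in\cP(V)$. At almost every point,
$F_l(\eta_l\zeta)$ is a compression of $F(\zeta)$ for every $l\in\Lambda$. By
\eqref{large block}, $\|F(\zeta)\|_{j,\psi}=\infty$ almost everywhere. This also
proves the last assertion of the theorem.
\end{proof}

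\begin{proof}[Proof of Corollary \ref{rates}]
Parts (i) and (iii) are the cases $\psi=\ell_j$ and $\psi=1$ of Theorem
\ref{main theorem}. In (ii), the function $\phi$ is unbounded. Choose $k_l$ with
$\phi(k_l)\ge2^l$, and let $V$ have the eigenvalue sequence
$\sum_{l\ge1}2^{-l}k_l^{-1}\chi_{[1,2k_l]}$. Then $V\in\cL_1$, and condition (i)
of Theorem \ref{main theorem} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no range}]
By Corollary \ref{rates} (ii), the ideal $\cE$ contains a compact operator
$A\notin\cM_{1,\infty}$. Choose $n_k$ with $\sigma_2(n_k,A)\ge4^k$. The compact
operators $X$ with
$$\sup_{k\ge1}2^{-k}\sigma_2(n_k,X)<\infty$$
form a symmetric Banach ideal which does not contain $A$. It is admissible by
\eqref{single n} and the Borel--Cantelli lemma.
\end{proof}

\begin{rmk}\label{Naboko remark}
By Corollary \ref{rates} {\rm (ii)}, the sentence on $\mathfrak S_\Omega$ in the
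abstract of \cite{Na1} cannot be read as asserting almost everywhere membership
for every trace class valued Herglotz function. (We compare only with the wording
of that abstract.) The normalisation by $\log n$ is nevertheless sufficient in a
weaker sense: $\sigma_2(n,F(\cdot))\to0$ in measure. To see this, use
\eqref{head and tail} on $\T$ with $k$ fixed, apply \eqref{single n} to
$Q_kFQ_k$, and let first $n$ and then $k$ tend to infinity.
\end{rmk}

\section{Applications}\label{applications}

We return to the sandwiched resolvent. For $\psi=1$, the following theorem solves
Problem \ref{domain problem}. For $\psi=\ell_j$, it gives the estimates stated in
the Introduction.

\begin{thm}\label{LAP}
Let $V$, $\psi$ and $\phi$ be as in Theorem \ref{main theorem}.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $\sum_k\mu(k,V)\phi(k)<\infty$. Let $H$ be self-adjoint, and let
$G$ be an operator from its Hilbert space to that of $V$ with $GG^*=V$. Then, for
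almost every $x\in\mathbb R$, the function \eqref{resolvent} has a nontangential
limit at $x$ in $\cE_j(\psi)$, and $\sigma_j(n,R(x+i0))=o(\psi(n))$.
\item If the series diverges, then there are an absolutely continuous self-adjoint
operator $H$ and an operator $G$ with $GG^*=V$ such that
$R(x+i0)\notin\cE_j(\psi)$ for almost every $x\in\mathbb R$.
\end{enumerate}
\end{thm}

\begin{proof}
The function
\begin{equation}\label{Phi}
\Phi(w)=wV+(1+w^2)R(w)=G(1+wH)(H-w)^{-1}G^*
\end{equation}
is a trace class valued Herglotz function with $\Phi(i)=iV$. Since $V\in\cL_1$ and
$1+w^2$ has no real zeros, (i) follows from \eqref{Cayley} and Theorem
\ref{main theorem}.

For (ii), let $F=\diag(P_k)$ be the function provided by Theorem
\ref{main theorem}. Let $\rho_k(t)\,dt$ be the image of $\Re P_k(\xi)\,dm(\xi)$
under the map $t=i(1+\xi)/(1-\xi)$. With $w$ as in \eqref{Cayley},
$$iP_k(z)=i\int_\T\frac{\xi+z}{\xi-z}\Re P_k(\xi)\,dm(\xi)
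=\int_{\mathbb R}\frac{1+tw}{t-w}\rho_k(t)\,dt.$$
Let $H$ be multiplication by $t$ on $\bigoplus_kL_2(\mathbb R)$. Let $G^*$ send
$e_k$ to the function $\sqrt{\rho_k}$ in the $k$-th summand and vanish on
$\ker V$. Then $GG^*=V$, and the function \eqref{Phi} equals $iF(z)$. The
assertion follows.
\end{proof}

Our second application is an endpoint form of Kolmogorov's theorem for trace class
valued functions. For $f\in L_1(\T;\cL_1)$, let $\widetilde f$ be the
nontangential limit of the conjugate Poisson integral of $f$.

\begin{thm}
Let $\psi$ be positive and nondecreasing. If $\inf_n\psi(n)/\ell_j(n)>0$, then
$$m\{\zeta:\ \|\widetilde f(\zeta)\|_{j,\psi}>\lambda\}
\le\frac{c_\psi}\lambda\int_\T\|f\|_1\,dm,\qquad f\in L_1(\T;\cL_1),\ \lambda>0.$$
Otherwise, there is a nonnegative diagonal function $f\in L_1(\T;\cL_1)$ such that
$\widetilde f(\zeta)\notin\cE_j(\psi)$ almost everywhere.
\end{thm}

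\begin{proof}
Splitting $f$ into the positive and negative parts of $\Re f$ and $\Im f$, we may
assume that $f\ge0$. Then $F(z)=\int_\T\frac{\xi+z}{\xi-z}f(\xi)\,dm(\xi)$ belongs
to $\cP(\int f\,dm)$, and $\widetilde f=\Im F$ on $\T$. The inequality follows
from Theorem \ref{maximal theorem}.

For the converse, take the diagonal function $F$ with polynomial entries from the
proof of Corollary \ref{rates} (ii), and let $f=\Re F$ on $\T$. Then $f\ge0$,
$\int\|f\|_1\,dm=\Tr V$ and $F=f+i\widetilde f$ almost everywhere. Since
$\cL_1\subset\cE_j(\psi)$, we have $\widetilde f(\zeta)\notin\cE_j(\psi)$ almost
everywhere.
\end{proof}

\end{document}
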